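\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{zfc}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\suc}{suc}
\DeclareMathOperator{\cof}{cof}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\PP}{\mathbb P}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathcal E}

\title[Higher Shelah Models]{Higher Shelah Models:\\ the Baire Property without Supercompactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
From less than a strong cardinal with a measurable above it, we build a model of $\mathsf{ZF}+\mathsf{DC}_\kappa$ in which $\kappa$ is the limit of measurable cardinals $\kappa_n$, every subset of $\prod_n\kappa_n$ has the $\U$-Baire property, and the $\kappa$-perfect set property fails. Previously, infinitely many cardinals supercompact up to an inaccessible were used to obtain the Baire property. The proof extends the axiomatic treatment of higher Solovay models to models in which no cardinal is collapsed.
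\end{abstract}

\maketitle

\section{Introduction}

In Solovay's model \cite{Sol} every set of reals is Lebesgue measurable and has the Baire and perfect set properties. Its construction collapses an inaccessible cardinal, and for the perfect set property the inaccessible cannot be avoided. Fourteen years later, Shelah showed that the same is true of measurability, but that the Baire property is different.

\begin{theorem}[Shelah]\label{shelah}
If $\mathsf{ZF}$ is consistent, then so is $\mathsf{ZF}+\mathsf{DC}+{}$``every set of reals has the Baire property''.
\end{theorem}

\begin{proof}
See \cite{Sh}.
\end{proof}

Descriptive set theory now has a counterpart at singular cardinals $\kappa$ of countable cofinality \cite{DM}. If $\kappa$ is the supremum of measurable cardinals $\kappa_n$, and $\U$ is a sequence of normal measures on them, the role of the Baire property is played by the \emph{$\U$-Baire property} of Dimonte, Motto Ros and Shi, which we recall in Section \ref{sec:reg}. Dimonte, Iannella and L\"ucke \cite{DIL} derived it for the projective sets from the axiom $I_0$. Dimonte, Poveda and Thei then proved the analogue of Solovay's theorem.

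\begin{theorem}[Dimonte--Poveda--Thei]\label{dpt}
Let $\langle\kappa_n:n<\omega\rangle$ be an increasing sequence of ${<}\lambda$-supercompact cardinals, where $\lambda>\kappa=\sup_n\kappa_n$ is inaccessible. In a forcing extension, every subset of $\kappa^\omega$ in $L(V_{\kappa+1})$ has the $\kappa$-perfect set property and, for a certain $\U$, every subset of $\prod_n\kappa_n$ in $L(V_{\kappa+1})$ has the $\U$-Baire property.
\end{theorem}

\begin{proof}
This is the second main theorem of \cite{DPT}.
\end{proof}

As in Solovay's proof, both properties come from one collapse, which turns $\lambda$ into $\kappa^+$. Collapsing the successor of a singular cardinal takes very large cardinals, and to our knowledge Theorem \ref{dpt} has been the best upper bound for the Baire property. This leaves open the higher form of the problem solved by Theorem \ref{shelah}: can the collapse, and the supercompact cardinals with it, be taken away? We show that they can.\medskip

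Our hypothesis is that a single cardinal \emph{overlaps a measurable} (Definition \ref{overlap}). It holds of any strong cardinal with a measurable above it.

\begin{thmA}
Suppose that $\kappa$ overlaps a measurable. Some forcing extension of $V$ has an inner model $N$ of $\mathsf{ZF}+\mathsf{DC}_\kappa$, with the same $V_\kappa$ and the same $\kappa^+$ as $V$, in which $\kappa$ is the supremum of an increasing sequence of measurable cardinals $\kappa_n$ and:
\begin{itemize}
\item for every sequence $\U$ of normal measures on the cardinals $\kappa_n$, every subset of $\prod_n\kappa_n$ has the $\U$-Baire property;
\item some subset of $\kappa^\omega$ does not have the $\kappa$-perfect set property.
\end{itemize}
\end{thmA}

\begin{thmB}
If it is consistent that some cardinal overlaps a measurable, then it is consistent with $\mathsf{ZFC}$ that there are measurable cardinals $\kappa_0<\kappa_1<\cdots$, with supremum $\kappa$, such that every subset of $\prod_n\kappa_n$ definable from ordinals and elements of $V_{\kappa+1}$ has the $\U$-Baire property, for every sequence $\U$ of normal measures on them.
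\end{thmB}

Thus the Baire property for all sets is consistent relative to much less than a Woodin cardinal, while the perfect set property needs at least one (Lemma \ref{woodin}). In $N$ we get more than the Baire property: the products of measure one sets generate an ultrafilter, and every family of nonempty sets indexed by $\prod_n\kappa_n$ has a choice function on a dense open set. We do not determine the exact consistency strength.\medskip

The method comes from Straffelini and Thei \cite{ST}. Extending an argument of Bagaria and Woodin \cite{BW}, they axiomatise higher Solovay models. They then use an interpolation lemma and a \emph{constellating poset} to rearrange any model of the axioms as a generic extension, and absoluteness follows. Their interpolation lemma builds generics by hand, which is possible because the dense sets have been collapsed to size $\kappa$. We keep the constellating poset and replace the collapse by a counting argument. The generators of a long extender fall into few Ehrenfeucht--Fra\"\i ss\'e types, and generators of the same type can stand in for one another. Each substitution costs one round of the game. This is harmless along an $\omega$-sequence, as long as the number of rounds tends to infinity.\medskip

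Two other debts should be recorded. The systems of Prikry sequences that we axiomatise are modelled on those of Gitik and Magidor \cite{GM}. The idea of identifying generators that have the same $k_n$-type, with $k_n\to\infty$, is from Gitik's short extender forcing \cite{Git}. It was used to obtain homogeneity by Mitchell \cite{Mit}, for the Chang model, and by Ben-Neria, Gitik, Neeman and Unger \cite{BGNU}, who keep $\wp(\kappa)$ from being contained in any $\mathrm{HOD}_x$ with $x\subseteq\kappa$ without using supercompactness.\medskip

Section 2 reviews tree Prikry forcing, and Section 3 introduces types and morphisms. Section 4 defines higher Shelah models and proves the interpolation lemma. Section 5 contains the constellating argument and the resulting absoluteness theorem. We prove $\mathsf{DC}_\kappa$ in Section 6 and the regularity properties in Section 7. Section 8 compares consistency strengths, and Section 9 lists some questions.

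\section{Forcing Preliminaries}

Throughout, $V\models\mathsf{ZFC}$, and ``almost all $n$'' means all but finitely many $n<\omega$.

\begin{definition}\label{overlap}
A cardinal $\kappa$ \emph{overlaps a measurable} if there are an elementary embedding $j:V\to M$ into a transitive class, with critical point $\kappa$, and a cardinal $\lambda$ such that $\kappa<\lambda<j(\kappa)$, $\wp(\lambda)\subseteq M$, and $\lambda$ is measurable in $M$.
\end{definition}

This holds if $\kappa$ is $(\lambda+2)$-strong for a measurable $\lambda>\kappa$. We fix such $\kappa$, $j$ and $\lambda$ until the end of Section \ref{sec:reg}. Since $\wp(\lambda)\subseteq M$, the cardinal $\lambda$ is inaccessible, and every $\lambda$-complete ultrafilter on $\lambda$ in $M$ is one in $V$. Also, the set $X:=H(\lambda^+)$ is contained in $j(V_\kappa)$. We call its elements \emph{seeds}.\medskip

For $Z\subseteq V_\kappa$ and $f:V_\kappa\to V_\kappa$ we write $Z^*=j(Z)$ and $f^*=j(f)$. Each seed $a$ gives a $\kappa$-complete, possibly principal, ultrafilter
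\[\mu_a:=\{Z\subseteq V_\kappa: a\in Z^*\}.\]
We write $a\preceq b$ if $a=f^*(b)$ for some $f$. \emph{Any $\kappa$ many seeds have a $\preceq$-upper bound}: if $b=\langle a_i:i<\kappa\rangle$, then $a_i=f_i^*(b)$ for the evaluation map $f_i(u)=u(i)$. We use this constantly. The phrase ``for all large $b$'' refers to $\preceq$.

\begin{definition}
A \emph{seeded tree} is a set $T\subseteq V_\kappa^{<\omega}$, together with a seed $a^T_s$ for each $s\in T$, such that:
\begin{itemize}
\item some element of $T$, its \emph{stem}, is an initial segment of all the others;
\item $T$ is closed under initial segments that extend the stem;
\item $\suc_T(s):=\{u:s^\frown u\in T\}$ belongs to $\mu_{a^T_s}$ for all $s\in T$.
\end{itemize}
A \emph{subtree} of $T$ is a seeded tree $p\subseteq T$ with the same seeds, possibly with a longer stem. The subtrees of $T$, ordered by inclusion, form the poset $\PP_T$.
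\end{definition}

We write $[T]$ for the set of infinite branches of $T$, and $T_s$ for the \emph{cone} of nodes extending $s$. For a seed $a$, we let $T^a$ be the tree $V_\kappa^{<\omega}$ with the seed $a$ at every node. Any family of fewer than $\kappa$ subtrees with the same stem intersects in a subtree. In particular $\PP_T$ is $\kappa^+$-cc.

The next two lemmas are standard; compare \cite{Ben}.

\begin{lemma}[Prikry Property]\label{prikry}
For each $s\in T$, every sentence of the forcing language is decided by a subtree with stem $s$. Hence $\PP_T$ adds no bounded subsets of $\kappa$.
\end{lemma}

\begin{proof}
Call a node decided if it is the stem of a subtree deciding the sentence. If measure one many successors of $s$ are decided, then measure one many are decided in the same way, and gluing the witnesses shows that $s$ is decided. So an undecided node is the stem of a subtree of undecided nodes. No extension of that subtree decides the sentence, which is absurd.
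\end{proof}

A branch $y\in[T]$ in an outer model is \emph{$T$-generic} if $\{p\in\PP_T:y\in[p]\}$ is a generic filter over $V$.

\begin{lemma}[Mathias Criterion]\label{mathias}
For $y\in[T]$ the following are equivalent.
\begin{enumerate}
\item $y$ is $T$-generic.
\item For every family $\langle Z_s:s\in T\rangle\in V$ with $Z_s\in\mu_{a_s^T}$, we have $y(n)\in Z_{y\res n}$ for almost all $n$.
\item For every family $\langle p_s:s\in T\rangle\in V$, where $p_s$ is a subtree with stem $s$, we have $y\in[p_{y\res n}]$ for almost all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) implies (2) by density. For (3), apply (2) to
\[Z_s=\bigcap\{\suc_{p_r}(s):r\subseteq s,\ s\in p_r\}.\]

Assume (3), which clearly implies (2). The subtrees through $y$ form a filter. Let $D\in V$ be dense. Give rank $0$ to the stems of members of $D$, and rank at most $\alpha$ to a node if measure one many of its successors have rank below $\alpha$. Every node has a rank, since otherwise some subtree consists of unranked nodes and has no extension in $D$. By (2), from some point on the rank decreases along $y$ whenever it is positive. So $y\res n$ has rank $0$ for infinitely many $n$, and by (3) $y$ lies on a member of $D$.
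\end{proof}

By (2), changing finitely many entries of a $T^a$-generic leaves it $T^a$-generic.

\section{Types and Morphisms}

This section takes place in $V$.

\begin{definition}
For finite tuples of seeds of equal length, let $\vec a\equiv_0\vec b$ if $\mu_{\vec a}=\mu_{\vec b}$. Let $\vec a\equiv_{k+1}\vec b$ if for every $c\in X$ there is $d\in X$ with $\vec a{}^\frown c\equiv_k\vec b{}^\frown d$, and vice versa. Let $\equiv_\omega$ be the intersection of these relations. For single seeds, regarded as tuples of length one, we write $a\equiv_k b$.
\end{definition}

By induction on $k$, each $\equiv_k$ is an equivalence relation that is preserved when the same coordinates are deleted on both sides. In particular $\equiv_{k+1}$ refines $\equiv_k$.

\begin{lemma}\label{types}
The relation $\equiv_\omega$ has fewer than $\lambda$ classes. Moreover, if $a\equiv_{k+1}b$ and $f:V_\kappa\to V_\kappa$, then:
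\begin{enumerate}
\item if $f^*(a)\in X$, then $f^*(b)\in X$ and $f^*(a)\equiv_kf^*(b)$;
\item if $a=f^*(c)$ with $c\in X$, then $b=f^*(d)$ for some seed $d\equiv_kc$.
\end{enumerate}
\end{lemma}

\begin{proof}
The relation $\equiv_0$ has at most $\beth_2(\kappa)$ classes, and a $\equiv_{k+1}$-class is determined by a set of $\equiv_k$-classes. So $\equiv_\omega$ has at most $\beth_{\omega+1}(\kappa)<\lambda$ classes.

For (1), choose $d$ with $\langle a,f^*(a)\rangle\equiv_k\langle b,d\rangle$. The common ultrafilter of these pairs contains the graph of $f$, so $d=f^*(b)$. For (2), choose $d$ with $\langle a,c\rangle\equiv_k\langle b,d\rangle$ and argue in the same way.
\end{proof}

Let $\pi:T\to T'$ be a map between seeded trees that preserves length and extension. For $s\in T$, define $\pi_s:V_\kappa\to V_\kappa$ by $\pi(s^\frown u)=\pi(s)^\frown\pi_s(u)$ if $u\in\suc_T(s)$, and $\pi_s(u)=0$ otherwise. For $y\in[T]$, let $\pi(y)$ be the union of the images of its initial segments.

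\begin{definition}
Such a map $\pi$ is a \emph{morphism} if for every $k$ there is $n$ such that, for all $s\in T$ of length at least $n$,
\[\pi_s^*(a^T_s)\in X\quad\text{and}\quad\pi_s^*(a^T_s)\equiv_k a^{T'}_{\pi(s)}.\]
A branch $y'\in[T']$ is \emph{compatible} with $\pi$ if $y'\res n\in\pi''T$ for almost all $n$.
\end{definition}

The inclusion of a subtree is a morphism.

\begin{lemma}\label{morph}
Let $\pi:T\to T'$ be a morphism.
\begin{enumerate}
\item If $\rho:T'\to T''$ is a morphism, so is $\rho\circ\pi$.
\item If $y$ is $T$-generic, then $\pi(y)$ is $T'$-generic.
\item For all sufficiently long $s\in T$, the set $\pi''T_s$ is a subtree of $T'$.
\item If $y\in[T]$, $p'\in\PP_{T'}$ and $\pi(y)\in[p']$, then there is $p\in\PP_T$ with $y\in[p]$ and $\pi''p\subseteq p'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from Lemma \ref{types}(1). For sufficiently long $s$, the function $\pi_s$ maps the ultrafilter at $s$ onto the ultrafilter at $\pi(s)$. This gives (3), and it gives (2) by Lemma \ref{mathias}. For (4), take $p=\{s\in T_{y\res n}:\pi(s)\in p'\}$ with $n$ large.
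\end{proof}

\section{Axiomatising Higher Shelah Models}

Fix a set of ordinals $A\in V$ such that $H((2^\lambda)^+)\in L[A]$. Thus $L[A]$ contains all seeds, seeded trees and morphisms, the posets $\PP_T$, and all their nice names for elements of $V_\kappa^\omega$. The symbols $V_\kappa$ and $X$ always refer to the ground model, and so do the words tree, subtree and morphism.

\begin{definition}\label{model}
Let $V\subseteq W$ be models of $\mathsf{ZFC}$. A \emph{constellation} is a family $\langle t_a:a\in X\rangle\in W$ such that:
\begin{itemize}
\item each $t_a$ is $T^a$-generic;
\item if $f\in V$ and $a=f^*(b)$, then $t_a(n)=f(t_b(n))$ for almost all $n$.
\end{itemize}
Let $S$ be the set of all $x:\omega\to V_\kappa$ that belong to $V[t_a]$ for some $a$. We call $N=L(A,S)$, the least inner model of $\mathsf{ZF}$ having $A$ and $S$ as elements, a \emph{$\kappa$-Shelah model} over $V$.
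\end{definition}

\begin{theorem}\label{exist}
Some forcing extension of $V$ contains a constellation.
\end{theorem}

\begin{proof}
By Lemma \ref{mathias}, Definition \ref{model} amounts to a set of requirements in $V$. Each asks that, for almost all $n$, either $t_a(n)\in Z_{t_a\res n}$ or $t_a(n)=f(t_b(n))$. Collapse this set and $X$ to be countable, and enumerate both, say $X=\{a_i:i<\omega\}$.

At stage $n$, put $t_{a_i}(n)=0$ for $i>n$. Choose a seed $b$ and functions $f_i$ with $a_i=f_i^*(b)$ for $i\le n$. Consider those among the first $n$ requirements that mention only $a_0,\dots,a_n$. For $\mu_b$-almost every $u$, the values $t_{a_i}(n)=f_i(u)$ satisfy all of them at $n$. Use such a $u$.
\end{proof}

From now on we fix a constellation, and with it $S$ and $N$. Changing finitely many entries of some $t_a$ affects neither $S$ nor the axioms.\medskip

Call a set \emph{$y$-definable} if it is definable in $N$ from $y$, $A$, $S$ and ordinals. As usual, this notion is expressible in $N$, and the $y$-definable sets carry a well-order that is definable uniformly in $y$. Every element of $S\cap V[t_a]$ is $t_a$-definable, since it has a name in $L[A]$. If $a\preceq b$, then $t_a\in V[t_b]$. Hence \emph{every element of $N$ is $t_b$-definable for all large $b$}.\medskip

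Suppose that $a=f^*(b)$, and choose $m$ such that $t_a(n)=f(t_b(n))$ for $n\ge m$. On the cone of $T^b$ above $t_b\res m$, replace the first $m$ entries of each node by $t_a\res m$ and apply $f$ to the others. This is a morphism into $T^a$ that belongs to $V$ and sends $t_b$ to $t_a$. We call it a \emph{canonical morphism} given by $f$.

\begin{definition}
A sequence $y$ \emph{realises} the seeded tree $T$ if there are a seed $b$, a subtree $p$ of $T^b$ with $t_b\in[p]$, and a morphism $\pi:p\to T$ with $\pi(t_b)=y$.
\end{definition}

\begin{lemma}[Capturing Lemma]\label{capture}
Suppose that $y$ realises $T$.
\begin{enumerate}
\item $y$ is $T$-generic and belongs to $S$.
\item $y$ realises every subtree of $T$ on which it lies, and $\rho(y)$ realises $T'$ for every morphism $\rho:T\to T'$.
\item For all large $b$, there are $p$ and $\pi$ which together with $b$ witness that $y$ realises $T$.
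\end{enumerate}
\end{lemma}

\begin{proof}
All three items follow from Lemma \ref{morph}. For (3), compose with a canonical morphism, restricted to a suitable subtree by Lemma \ref{morph}(4).
\end{proof}

\begin{lemma}[Reading Lemma]\label{read}
Let $x\in S\cap V[t_b]$, and let $\langle D_s:s\in V_\kappa^{<\omega}\rangle\in V$ be a family of elements of $V_\kappa$ with $x(n)\in D_{t_b\res(n+1)}$ for almost all $n$. There is $F\in V$ such that $x(n)=F(t_b\res(n+1))$ for almost all $n$, and $F(s)\in D_s$ whenever $D_s\neq\varnothing$.
\end{lemma}

\begin{proof}
Let $\dot x$ be a name for $x$. For each $s$ of length $n+1$, use Lemma \ref{prikry} and $|D_s|<\kappa$ to find a subtree $p_s$ with stem $s$ that decides ``$\dot x(n)=v$'' for all $v\in D_s$. Let $F(s)$ be the element of $D_s$ forced to equal $\dot x(n)$ if there is one. Otherwise choose it arbitrarily, in $D_s$ if possible. Now apply Lemma \ref{mathias}(3).
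\end{proof}

The next lemma is the one in which types do the work of a collapse. Let $p$ be a subtree of $T^b$, and let $\pi:p\to T$ and $\rho:T'\to T$ be morphisms. A \emph{matching} for $\pi$ and $\rho$ is a family of seeds $c_{s,s'}$ in $V$, indexed by the pairs $s\in p$, $s'\in T'$ with $\pi(s)=\rho(s')$ and length at least some $n_0$, such that
\[\rho_{s'}^*(c_{s,s'})=\pi_s^*(b)\quad\text{and}\quad c_{s,s'}\equiv_{k(|s|)}a^{T'}_{s'}\]
for some function $k:\omega\to\omega$ tending to infinity.

\begin{lemma}[Interpolation Lemma]\label{interp}
Let $\pi$ and $\rho$ be as above.
\begin{enumerate}
\item There is a matching for $\pi$ and $\rho$.
\item Given a matching, choose in $V$ a seed $e\succeq b$ and functions $g_{s,s'}$ with $c_{s,s'}=g_{s,s'}^*(e)$. Suppose that $t_b\in[p]$ and that $y=\pi(t_b)$ is compatible with $\rho$. Then some $z\in V[t_e]$ realises $T'$ and satisfies $\rho(z)=y$ and
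\[z(n)=g_{t_b\res n,\,z\res n}(t_e(n))\quad\text{for almost all }n.\]
\end{enumerate}
In particular, if $y$ realises $T$ and is compatible with $\rho$, then $y=\rho(z)$ for some $z$ realising $T'$.
\end{lemma}

\begin{proof}
(1) As $\pi$ and $\rho$ are morphisms, there are $n_0$ and a function $k$ tending to infinity such that
\[\pi_s^*(b)\equiv_{k(n)+1}a^T_{\pi(s)}\equiv_{k(n)+1}\rho_{s'}^*(a^{T'}_{s'})\]
whenever $\pi(s)=\rho(s')$ has length $n\ge n_0$. Lemma \ref{types}(2) provides $c_{s,s'}$.\medskip

(2) Write $b=f^*(e)$, and let $\varphi$ be a canonical morphism given by $f$. For each pair $(s,s')$ indexing the matching, let $Y_{s,s'}$ be the set of all $u$ such that
\[s^\frown f(u)\in p,\qquad s'{}^\frown g_{s,s'}(u)\in T',\qquad\rho_{s'}(g_{s,s'}(u))=\pi_s(f(u)).\]
Then $Y_{s,s'}\in\mu_e$. Indeed, the first condition holds almost everywhere because $p$ is a subtree of $T^b$, the second because $c_{s,s'}\equiv_0a^{T'}_{s'}$, and the third because $\rho_{s'}^*(c_{s,s'})=\pi_s^*(b)$.

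Work in $V$. Call a node $r$ in the domain of $\varphi$ \emph{suitable} if $|r|\ge n_0$, $\varphi(r)\in p$ and $\pi(\varphi(r))\in\rho''T'$. For each suitable $r$, we define by recursion a subtree $q_r$ of $T^e$ with stem $r$, and a map $\chi_r:q_r\to T'$ with $\rho\circ\chi_r=\pi\circ\varphi$. Let $\chi_r(r)$ be any $\rho$-preimage of $\pi(\varphi(r))$. Given $v\in q_r$, put
\[\suc_{q_r}(v)=Y_{\varphi(v),\chi_r(v)},\qquad\chi_r(v^\frown u)=\chi_r(v)^\frown g_{\varphi(v),\chi_r(v)}(u).\]
Since $(\chi_r)_v^*(e)=c_{\varphi(v),\chi_r(v)}$, the map $\chi_r$ is a morphism.

By compatibility, almost all initial segments of $t_e$ are suitable. By Lemma \ref{mathias}(3), $t_e\in[q_r]$ for one of them. Then $z=\chi_r(t_e)$ is as required.
\end{proof}

\section{Characterising Higher Shelah Models}

We now show that $N$ can be presented by a generic filter for a fixed poset, and that any realisation of any tree can be made the first coordinate of that filter.

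\begin{definition}
The poset $\PP_\infty\in V$ consists of the finite \emph{chains}
\[c=\langle T_0,\rho_0,T_1,\dots,\rho_{m-1},T_m\rangle\]
of seeded trees and morphisms $\rho_i:T_{i+1}\to T_i$, ordered by end-extension, with the empty chain on top. We write $\rho_c:T_m\to T_0$ for the composite morphism.
\end{definition}

A generic filter $C\subseteq\PP_\infty$ is an infinite chain. The stems of its trees become arbitrarily long, because we can always append a cone with its inclusion. The images in $T_i$ of the stems of the later trees extend one another, so their union is a branch $y^C_i\in[T_i]$, and $\rho_i(y_{i+1}^C)=y_i^C$. Let $S_C$ be the set of all $x:\omega\to V_\kappa$ that belong to some $V[y^C_i]$. We write $\dot y_0$ and $\dot S$ for the canonical names of $y_0^C$ and $S_C$.

The following is the counterpart of \cite[Theorem 6.1]{ST}.

\begin{theorem}\label{constellate}
Let $c\in\PP_\infty$, and suppose that $z$ realises the last tree of $c$. In a forcing extension of $W$ there is a filter $C\subseteq\PP_\infty$, generic over $V$, such that $c\in C$, $y_0^C=\rho_c(z)$ and $S_C=S$.
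\end{theorem}

\begin{proof}
The \emph{constellating poset} $\mathbb W\in W$ consists of the pairs $\langle c',z'\rangle$ in which $z'$ realises the last tree of the chain $c'$. We let $\langle c'',z''\rangle\le\langle c',z'\rangle$ if $c''$ end-extends $c'$ and the composite of the new morphisms sends $z''$ to $z'$. Let $H\subseteq\mathbb W$ be generic over $W$ with $\langle c,z\rangle\in H$, and let $C$ be the set of initial subchains of the chains occurring in $H$.\medskip

We first check that $C$ is generic over $V$. Let $D\in V$ be dense in $\PP_\infty$, let $\langle c',z'\rangle\in\mathbb W$, and let $T'$ be the last tree of $c'$. Given any $p\in\PP_{T'}$, we can append $p$ to $c'$ and extend the result to a chain in $D$. The composite morphism $\rho:T''\to T'$ from the last tree of that chain has its image inside $p$, and by Lemma \ref{morph}(3) the image contains a subtree. So the subtrees contained in images of this kind form a dense subset of $\PP_{T'}$ in $V$. As $z'$ is $T'$-generic, it lies on one of them, coming from some $c''\in D$. Then $z'$ is compatible with the corresponding morphism, and Lemma \ref{interp} yields $z''$ with $\langle c'',z''\rangle\le\langle c',z'\rangle$. Hence $C$ meets $D$.\medskip

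A realisation of a tree extends its stem. Therefore, if $\langle c',z'\rangle\in H$ and the last tree of $c'$ is $T_i$, then $z'=y^C_i$. It follows that $y_0^C=\rho_c(z)$. It also follows that each $y_i^C$ lies in some $V[t_b]$, so $S_C\subseteq S$.

Conversely, let $a\in X$ and $\langle c',z'\rangle\in\mathbb W$. By Lemma \ref{capture}(3), $z'=\pi(t_b)$ for some $b\succeq a$ and some morphism $\pi$ from a subtree $p$ of $T^b$ to the last tree of $c'$. Appending $\pi$ and $p$ to $c'$ gives a stronger condition whose second coordinate is $t_b$. By genericity, $t_a\in V[y^C_i]$ for some $i$. So $S\subseteq S_C$.
\end{proof}

\begin{theorem}\label{absolute}
To every seeded tree $T$, formula $\psi$ and parameter $v\in L[A]$ one can assign a set $\E\subseteq\PP_T$, definably in $V$ and uniformly in $T$ and $v$, such that for every $y$ realising $T$,
\[N\models\psi(y,v,A,S)\quad\text{if and only if}\quad y\in[p]\text{ for some }p\in\E.\]
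\end{theorem}

\begin{proof}
Let $\E$ be the set of subtrees of $T$ that are contained in the image of $\rho_c$ for some chain $c$ which begins with $T$ and satisfies
\[c\Vdash_{\PP_\infty}\text{``}L(A,\dot S)\models\psi(\dot y_0,v,A,\dot S)\text{''}.\]
Suppose that $y$ lies on such a subtree. By Lemma \ref{interp}, $y=\rho_c(z)$ for some $z$ realising the last tree of $c$. Theorem \ref{constellate} gives a generic $C\ni c$ with $y_0^C=y$ and $S_C=S$. Hence $N\models\psi(y,v,A,S)$.

Conversely, suppose that $N\models\psi(y,v,A,S)$. Apply Theorem \ref{constellate} to the chain $\langle T\rangle$ and to $y$. Some chain $c\in C$ beginning with $T$ forces the displayed statement. Now $y$ is the image under $\rho_c$ of a branch, so it lies on a member of $\E$ by Lemma \ref{morph}(3).
\end{proof}

\section{Cardinals and Dependent Choice}

\begin{corollary}\label{cards}
If $x\in N$ is a subset of an element of $L[A]$, then $x\in V[t_a]$ for some $a$. Consequently $V_\kappa^N=V_\kappa$, every function $\omega\to V_\kappa$ in $N$ belongs to $S$, no cardinal of $V$ is collapsed in $N$, and $(\kappa^+)^N=\kappa^+$. Moreover $\cof(\kappa)^N=\omega$.
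\end{corollary}

\begin{proof}
Let $x$ be $t_a$-definable. Theorem \ref{absolute}, applied to $T^a$, gives a family $\langle\E_v\rangle\in V$ such that $v\in x$ if and only if $t_a$ lies on a member of $\E_v$. So $x\in V[t_a]$. The consequences hold because $\PP_{T^a}$ is $\kappa^+$-cc and adds no bounded subsets of $\kappa$, and because $H(\kappa^+)^V\subseteq N$. Finally, a tail of $t_\kappa$ is cofinal in $\kappa$ by Lemma \ref{mathias}.
\end{proof}

A \emph{description} is a pair $\delta=\langle\psi,v\rangle$ consisting of a formula and an element of $L[A]$. We write $\delta(y)=\{x\in N:N\models\psi(x,y,v,A,S)\}$.

\begin{lemma}\label{witness}
For every seeded tree $T$ and description $\delta$ one can choose, in $V$, a family of at most $\kappa$ morphisms $\rho_i:T_i\to T$ such that:
\begin{enumerate}
\item if $z$ realises $T_i$, then $\delta(\rho_i(z))$ has a $z$-definable element;
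\item if $y$ realises $T$ and $\delta(y)\neq\varnothing$, then $y$ is compatible with some $\rho_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each morphism $\rho:T'\to T$, let $\E_\rho\subseteq\PP_{T'}$ be given by Theorem \ref{absolute} for the statement ``$\delta(\rho(z))$ has a $z$-definable element''. Every restriction $\rho\res q$ with $q\in\E_\rho$ satisfies (1). Let $D$ be the set of subtrees of $T$ that are contained in the image of such a restriction. Take a maximal antichain of members of $D$, and choose one restriction for each of its at most $\kappa$ elements. These are the $\rho_i$.

Let $y$ be as in (2). For large $b$, the class $\delta(y)$ has a $t_b$-definable element, and $y=\rho(t_b)$ for a morphism $\rho$ defined on a subtree of $T^b$. Then $t_b$ lies on a member of $\E_\rho$, so $y$ lies on a member of $D$ by Lemma \ref{morph}(3). Being generic, $y$ lies on a member of the antichain.
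\end{proof}

\begin{theorem}\label{dc}
$N\models\mathsf{DC}_\kappa$.
\end{theorem}

\begin{proof}
It suffices to prove $\mathsf{DC}_\gamma$ for all $\gamma<\kappa$. Since $\cof(\kappa)^N=\omega$, a sequence of length $\kappa$ can then be built in $\omega$ steps using $\mathsf{DC}_\omega$. So let $Y\in N$ be nonempty, and let $R\subseteq Y^{<\gamma}\times Y$ be a total relation in $N$. Fix a definition of $R$ from some $t_a$, together with $A$, $S$ and ordinals.\medskip

Say that $w\in S$ has \emph{width $\xi$} if all its entries are sequences of length $1+\xi$. For $\eta\le\xi$, let $w|\eta$ be obtained by restricting every entry to $1+\eta$. Identifying sequences of length one with their entries, let $R_w$ be the relation obtained by putting $w|0$ in place of $t_a$ in the definition of $R$. In $N$, define $F_w$ by recursion on $\eta<\xi$, for as long as possible: $F_w(\eta)$ is the least $w|(\eta+1)$-definable $x$ with $R_w(F_w\res\eta,x)$. Note that $F_{w|\eta}=F_w\res\eta$.

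For $\xi<\gamma$ and $s\in V_\kappa^{<\omega}$, let $\delta_{\xi,s}$ be the following description. Given $y$, overwrite its first $|s|$ entries with $s$ to obtain $w$. If $w$ has width $\xi$ and $F_w$ has domain $\xi$, then $\delta_{\xi,s}(y)=\{x:R_w(F_w,x)\}$. Otherwise $\delta_{\xi,s}(y)=\varnothing$.\medskip

In $V$, define seeds $b_\xi$ for $\xi<\gamma$ by recursion, writing $d_\xi=\langle a\rangle^\frown\langle b_\eta:\eta<\xi\rangle$. For each $s$, apply Lemma \ref{witness} to $T^{d_\xi}$ and $\delta_{\xi,s}$. For each resulting morphism $\rho_i$, choose a matching for the identity of $T^{d_\xi}$ and $\rho_i$. This produces at most $\kappa$ seeds in total. Let $b_\xi$ be above all of them and above $d_\xi$. By Lemmas \ref{witness} and \ref{interp}(2),
\[\text{if $\delta_{\xi,s}(t_{d_\xi})$ is nonempty, it has a $t_{b_\xi}$-definable element.}\tag{$*$}\]

By the axioms, we can change finitely many entries of $t_{d_\gamma}$ to obtain $w$ of width $\gamma$ with $w|0=t_a$. Suppose that $F_w\res\xi$ is defined, where $\xi<\gamma$. The sequence $w|\xi$ differs from $t_{d_\xi}$ in finitely many places. So the nonempty set $\{x:R(F_w\res\xi,x)\}$ equals $\delta_{\xi,s}(t_{d_\xi})$ for some $s$. Since $t_{b_\xi}$ is $w|(\xi+1)$-definable, $(*)$ shows that $F_w(\xi)$ is defined. Thus $F_w\in N$ is the required sequence of length $\gamma$.
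\end{proof}

\section{Regularity Properties}\label{sec:reg}

Put $\kappa_n=t_\lambda(n)$. The ultrafilter $\mu_\lambda$ concentrates on measurable cardinals and contains every tail of $\kappa$. By Lemma \ref{mathias}, after changing finitely many entries we may assume that $\langle\kappa_n:n<\omega\rangle$ is an increasing sequence of measurable cardinals with supremum $\kappa$. From here on, $\prod_n\kappa_n$ is computed in $N$. We recall the definitions, following \cite{DPT,ST}.

\begin{definition}
Let $\U=\langle U_n:n<\omega\rangle$ be a sequence of normal measures on the cardinals $\kappa_n$. The \emph{$\U$-Ellentuck--Prikry topology} on $\prod_n\kappa_n$ is generated by the sets
\[\{y:y\res\ell=\sigma\text{ and }y(n)\in A_n\text{ for all }n\ge\ell\},\]
where $\sigma\in\prod_{n<\ell}\kappa_n$ is increasing, $A_n\in U_n$, and $\min A_n>\kappa_{n-1}$ for $n>0$. A set has the \emph{$\U$-Baire property} if its symmetric difference with some open set is a union of $\kappa$ many nowhere dense sets.

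A subset of $\kappa^\omega$ has the \emph{$\kappa$-perfect set property} if it has size at most $\kappa$ or contains the range of a continuous injection $\kappa^\omega\to\kappa^\omega$, for the product of the discrete topologies.
\end{definition}

Normality plays no role in the next construction. Fix a sequence $\langle U_n:n<\omega\rangle\in N$ in which $U_n$ is a $\kappa_n$-complete ultrafilter on $\kappa_n$. Fix also a seed $b\succeq\lambda$ such that this sequence lies in $V[t_b]$. We may take $b$ as large as we like. Write $\lambda=l^*(b)$, where $l:V_\kappa\to\kappa$.\medskip

Apply the Reading Lemma, with $D_{s^\frown u}$ the set of $l(u)$-complete ultrafilters on $l(u)$. We obtain $F\in V$ such that $U_n=F(t_b\res(n+1))$ for almost all $n$. For each $s\in V_\kappa^{<\omega}$,
\[W_s:=\bigl(u\mapsto F(s^\frown u)\bigr)^*(b)\]
is a $\lambda$-complete ultrafilter on $\lambda$. By Lemma \ref{types}, we can choose in $V$ sets $B_s\in W_s$ such that
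\[\text{the seeds $\langle b,\xi\rangle$, for $\xi\in B_s$, are pairwise $\equiv_\omega$-equivalent.}\]
Here each pair is regarded as a single seed. Let $T$ be the tree of all finite sequences of pairs of elements of $V_\kappa$. We write its nodes as $(s,\sigma)$, with $s$ and $\sigma$ of equal length, and its branches likewise. At the node $(s,\sigma)$ we place the seed $\langle b,\min B_s\rangle$.\medskip

The sets $B_s$ are themselves seeds. So we can choose $e$, $f$ and $\langle g_s\rangle$ in $V$ with $b=f^*(e)$ and $B_s=g_s^*(e)$ for all $s$. Define
\[A_n:=g_{t_b\res n}(t_e(n)).\]
For large $n$, the node $t_b\res n$ is obtained from $t_e\res n$ by a canonical morphism, which lies in $V$. So Lemma \ref{mathias} gives the following, for every family $\langle Y_s\rangle\in V$ of sets in $\mu_e$:
\[t_e(n)\in Y_{t_b\res n}\quad\text{for almost all }n.\tag{$\dagger$}\]
Since $B_s\in W_s$, we may take $Y_s=\{u:g_s(u)\in F(s^\frown f(u))\}$. Thus $A_n\in U_n$ for almost all $n$. For the remaining $n$, redefine $A_n=\kappa_n$. Then $\langle A_n:n<\omega\rangle\in S$. Let
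\[O:=\Bigl\{y\in\prod\nolimits_n\kappa_n:y(n)\in A_n\text{ for almost all }n\Bigr\}.\]
The point of the construction is that all elements of $O$ realise the same tree over $t_b$.

\begin{lemma}\label{same}
If $y\in O$, then $(t_b,y)$ realises $T$. More precisely, for all large $e'$ there is a morphism $\pi$ from a cone of $T^{e'}$ to $T$ with $\pi(t_{e'})=(t_b,y)$ such that, whenever $\pi(r)=(s,\sigma)$, we have $\pi_r^*(e')=\langle b,\xi_r\rangle$ for some $\xi_r\in B_s$.
\end{lemma}

\begin{proof}
Let $e'\succeq e$ be such that $y\in V[t_{e'}]$, and write $e=h^*(e')$. Let $\varphi$ be a canonical morphism given by $f\circ h$, so that $\varphi(t_{e'})=t_b$. Apply the Reading Lemma with $D_{r^\frown u}=g_{\varphi(r)}(h(u))$ for $r$ in the domain of $\varphi$. We obtain $F'\in V$ such that $y(n)=F'(t_{e'}\res(n+1))$ for almost all $n$.

Take $m$ large, and define $\pi$ on the cone above $t_{e'}\res m$ by
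\[\pi(t_{e'}\res m)=(t_b\res m,\,y\res m),\qquad\pi_r(u)=\langle f(h(u)),F'(r^\frown u)\rangle.\]
Then $\pi\in V$ and $\pi(t_{e'})=(t_b,y)$. The first component of $\pi(r)$ is $s=\varphi(r)$. As $B_s\neq\varnothing$, we have $F'(r^\frown u)\in g_s(h(u))$ for $\mu_{e'}$-almost every $u$. Hence $\pi_r^*(e')=\langle b,\xi_r\rangle$ with $\xi_r\in B_s$. By the choice of $B_s$, the map $\pi$ is a morphism.
\end{proof}

\begin{lemma}\label{threshold}
Let $\langle Z_\tau:\tau\in T\rangle\in V$, with $Z_\tau\in\mu_{a^T_\tau}$. There is $m$ such that $\langle t_b(n),\nu\rangle\in Z_{(t_b\res n,\sigma)}$ for all $n\ge m$, all $\sigma\in\prod_{i<n}\kappa_i$ and all $\nu\in A_n$.
\end{lemma}

\begin{proof}
For $s$ of length $n>0$, let $Z_s$ be the intersection of the sets $Z_{(s,\sigma)}$ over all $\sigma:n\to l(s(n-1))$. There are fewer than $\kappa$ such $\sigma$, so $\langle b,\min B_s\rangle\in Z_s^*$. By the choice of $B_s$, we have $\langle b,\xi\rangle\in Z_s^*$ for every $\xi\in B_s$. In other words,
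\[Y_s:=\{u:\langle f(u),\nu\rangle\in Z_s\text{ for all }\nu\in g_s(u)\}\in\mu_e.\]
Now apply $(\dagger)$, recalling that $l(t_b(n-1))=\kappa_{n-1}$ for almost all $n$.
\end{proof}

\begin{theorem}\label{box}
In $N$, let $U_n$ be a $\kappa_n$-complete ultrafilter on $\kappa_n$ for each $n$, and let $E\subseteq\prod_n\kappa_n$. There are sets $A_n\in U_n$ such that, for every $\ell$ and every $\sigma\in\prod_{n<\ell}\kappa_n$, the set
\[\{y:y\res\ell=\sigma\text{ and }y(n)\in A_n\text{ for all }n\ge\ell\}\]
is contained in $E$ or disjoint from $E$. In particular, the products $\prod_nA_n$ with $A_n\in U_n$ generate an ultrafilter.
\end{theorem}

\begin{proof}
Carry out the construction above with $b$ so large that $E$ is $t_b$-definable. By Theorem \ref{absolute} and Lemma \ref{same}, there is $\E\subseteq\PP_T$ in $V$ such that, for all $y\in O$, we have $y\in E$ if and only if $(t_b,y)$ lies on a member of $\E$. For each $\tau\in T$, choose a subtree $p_\tau$ with stem $\tau$ that decides whether the generic filter meets $\E$. Put
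\[Z_\tau=\bigcap\{\suc_{p_{\tau'}}(\tau):\tau'\subseteq\tau,\ \tau\in p_{\tau'}\},\]
and take $m$ from Lemma \ref{threshold}.

Let $\ell\ge m$, and suppose that $y(n)\in A_n$ for all $n\ge\ell$. By induction on the length, every initial segment of $(t_b,y)$ of length at least $\ell$ lies in $p_{(t_b\res\ell,\,y\res\ell)}$. Since $(t_b,y)$ is $T$-generic, the truth value of ``$y\in E$'' depends only on $y\res\ell$. Call it $\varepsilon(y\res\ell)$. This proves the theorem for $\ell\ge m$.

Now treat $\ell=m-1,\dots,0$ in turn. There are fewer than $\kappa_\ell$ sequences $\sigma\in\prod_{n<\ell}\kappa_n$. So we can shrink $A_\ell$, within $U_\ell$, until $\varepsilon(\sigma^\frown\nu)$ is independent of $\nu\in A_\ell$ for each such $\sigma$. Call this common value $\varepsilon(\sigma)$, and continue.
\end{proof}

\begin{corollary}
In $N$, let the $U_n$ be normal and let $\langle m_n:n<\omega\rangle$ be a sequence of positive integers. Every colouring of $\prod_n[\kappa_n]^{m_n}$ with two colours is constant on some $\prod_n[H_n]^{m_n}$ with $H_n\in U_n$.
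\end{corollary}

\begin{proof}
By Rowbottom's theorem, the sets $[H]^{m_n}$ with $H\in U_n$ generate a $\kappa_n$-complete ultrafilter on $[\kappa_n]^{m_n}$. Copy it to $\kappa_n$ and apply Theorem \ref{box}. The choices involved can be made because $V_\kappa$ is well-orderable in $N$.
\end{proof}

\begin{theorem}\label{unif}
In $N$, let the $U_n$ be as in Theorem \ref{box}, and let $\langle Y_y:y\in\prod_n\kappa_n\rangle$ be a family of nonempty sets. There are sets $A_n\in U_n$ and a function choosing an element of $Y_y$ for every $y$ such that $y(n)\in A_n$ for almost all $n$.
\end{theorem}

\begin{proof}
Carry out the construction with $b$ so large that $Y_y=\delta((t_b,y))$ for a fixed description $\delta$. Let $\rho_i:T_i\to T$ be given by Lemma \ref{witness}. Work in $V$. Consider an index $i$ and a sufficiently long $s'\in T_i$, and write $\rho_i(s')=(s,\sigma)$. By Lemma \ref{types}(2), there is a function $C_{i,s'}:B_s\to X$ such that, for all $\xi\in B_s$,
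\[(\rho_i)_{s'}^*(C_{i,s'}(\xi))=\langle b,\xi\rangle\quad\text{and}\quad C_{i,s'}(\xi)\equiv_{k_i(|s'|)}a^{T_i}_{s'},\]
where $k_i$ tends to infinity. Each $C_{i,s'}$ is a seed, since $X$ is closed under $\lambda$-sequences. Choose $d$ and functions $G_{i,s'}$ with $C_{i,s'}=G_{i,s'}^*(d)$.

Let $y\in O$. Then $(t_b,y)$ is compatible with some $\rho_i$. Take $e'\succeq d$ and $\pi$ as in Lemma \ref{same}, and write $d=h^*(e')$. The seeds $c_{r,s'}=C_{i,s'}(\xi_r)$ form a matching for $\pi$ and $\rho_i$. We have $c_{r,s'}=g_{r,s'}^*(e')$, where $g_{r,s'}(u)$ is the value of the function $G_{i,s'}(h(u))$ at the second component of $\pi_r(u)$, or $0$ if this is undefined. By Lemma \ref{interp}(2), some $z$ realises $T_i$ and satisfies $\rho_i(z)=(t_b,y)$ and
\[z(n)=G_{i,z\res n}(t_d(n))(y(n))\quad\text{for almost all }n.\]
This recursion shows that $z$ is $(t_d,y)$-definable. So $Y_y$ has a $(t_d,y)$-definable element. As $d$ does not depend on $y$, choosing the least such element defines the required function in $N$.
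\end{proof}

\begin{theorem}\label{main}
Suppose that $\kappa$ overlaps a measurable. Some forcing extension of $V$ has an inner model $N$ of $\mathsf{ZF}+\mathsf{DC}_\kappa$, with the same $V_\kappa$ and the same $\kappa^+$ as $V$, in which $\kappa$ is the supremum of an increasing sequence of measurable cardinals $\kappa_n$ and:
\begin{itemize}
\item for every sequence $\U$ of normal measures on the cardinals $\kappa_n$, every subset of $\prod_n\kappa_n$ has the $\U$-Baire property;
\item some subset of $\kappa^\omega$ does not have the $\kappa$-perfect set property.
\end{itemize}
\end{theorem}

\begin{proof}
Let $N$ be a $\kappa$-Shelah model, as provided by Theorem \ref{exist}. By Corollary \ref{cards} and Theorem \ref{dc}, only the two items remain. Work in $N$.

Let $E\subseteq\prod_n\kappa_n$. By Theorem \ref{box}, every basic open set contains one that is included in $E$ or disjoint from $E$. So the interiors of $E$ and of its complement have dense union, and $E$ differs from its interior by a nowhere dense set.\medskip

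Next, $\kappa^\omega$ cannot be well-ordered. Otherwise, pick a representative from each class of $\prod_n\kappa_n$ modulo finite differences. Let $E$ be the set of sequences that differ from their representative in an even number of places. Given $y\in\prod_nA_n$, with each $A_n$ infinite, change $y$ inside $A_n$ at one place where it agrees with its representative. This changes membership in $E$, contradicting Theorem \ref{box}.

The set $\wp(\kappa)^V$ belongs to $N$ and is well-orderable, of size at least $\kappa^+$. Its image under $x\mapsto\langle x\cap\kappa_n:n<\omega\rangle$, followed by a bijection of $V_\kappa$ with $\kappa$, is a well-orderable subset of $\kappa^\omega$ of size greater than $\kappa$. By the previous paragraph, $\kappa^\omega$ does not inject into it.
\end{proof}

\section{An Application to Consistency Strength}

We now return to $\mathsf{ZFC}$.

\begin{theorem}\label{zfc}
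If it is consistent that some cardinal overlaps a measurable, then it is consistent with $\mathsf{ZFC}$ that there are measurable cardinals $\kappa_0<\kappa_1<\cdots$, with supremum $\kappa$, such that every subset of $\prod_n\kappa_n$ definable from ordinals and elements of $V_{\kappa+1}$ has the $\U$-Baire property, for every sequence $\U$ of normal measures on them.
\end{theorem}

\begin{proof}
Force over a $\kappa$-Shelah model $N=L(A,S)$ with the functions from ordinals below $\kappa^+$ into $S$, ordered by extension. The generic $G$ well-orders $S$, so $N[G]\models\mathsf{ZFC}$. By $\mathsf{DC}_\kappa$, the forcing adds no $\kappa$-sequences. Hence $N$ and $N[G]$ have the same $V_{\kappa+1}$, and in particular the same sequences $\U$ and the same basic open sets. The forcing is weakly homogeneous, so every set as in the statement belongs to $N$. The conclusion of Theorem \ref{box} therefore holds of it in $N[G]$.
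\end{proof}

In particular, all subsets of $\prod_n\kappa_n$ in $L(V_{\kappa+1})$ have the $\U$-Baire property in this model. No such result is possible for the perfect set property, as the following folklore argument shows. It uses the theorem of Jensen and Steel \cite{JS} that, if there is no inner model with a Woodin cardinal, then there is a core model $K\models\mathsf{ZFC}$, definable together with its well-order, such that $(\kappa^+)^K=\kappa^+$ for every singular cardinal $\kappa$.

\begin{lemma}\label{woodin}
Suppose that $\kappa=\beth_\kappa$ has cofinality $\omega$, and that every subset of $\kappa^\omega$ in $L(V_{\kappa+1})$ has the $\kappa$-perfect set property. Then a forcing extension of $L(V_{\kappa+1})$ has an inner model with a Woodin cardinal.
\end{lemma}

\begin{proof}
There is no $\kappa^+$-sequence of distinct subsets of $\kappa$ in $L(V_{\kappa+1})$. Otherwise the perfect set property would make $\kappa^\omega$ well-orderable there, and Bernstein's construction would give a set without that property.

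The model $L(V_{\kappa+1})$ satisfies $\mathsf{DC}_\kappa$ \cite[Lemma 4.10]{Dim}. Force over it with the functions from ordinals below $\kappa^+$ into $V_{\kappa+1}$. As above, the extension satisfies $\mathsf{ZFC}$ and has the same $V_{\kappa+1}$. If it had no inner model with a Woodin cardinal, its core model would supply an ordinal definable $\kappa^+$-sequence of distinct subsets of $\kappa$. By homogeneity this sequence would lie in $L(V_{\kappa+1})$, a contradiction.
\end{proof}

\begin{corollary}
Over $\mathsf{ZFC}$, the $\U$-Baire property for all sets in $L(V_{\kappa+1})$ has strictly lower consistency strength than the $\kappa$-perfect set property for all sets in $L(V_{\kappa+1})$, where $\kappa=\beth_\kappa$ has cofinality $\omega$.
\end{corollary}

\begin{proof}
If $\delta$ is Woodin, then $V_\delta$ is a model of $\mathsf{ZFC}$ with a strong cardinal below a measurable one. Now combine Theorem \ref{zfc} and Lemma \ref{woodin}.
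\end{proof}

\section{Open Questions}

Our proof needs the sets $B_s\subseteq\lambda$ to be seeds, and this is why the extender must reach past $\lambda$. We have no matching lower bound.

\begin{question}
Suppose that every subset of $\prod_n\kappa_n$ in $L(V_{\kappa+1})$ has the $\U$-Baire property. Is there an inner model in which some cardinal overlaps a measurable? Is there at least one with a strong cardinal?
\end{question}

Theorem \ref{main} covers all sequences of measures on one particular sequence of cardinals.

\begin{question}
Can the $\U$-Baire property hold for all sets, simultaneously for all $\omega$-sequences of measurable cardinals cofinal in $\kappa$, while the $\kappa$-perfect set property fails?
\end{question}

Finally, the ultrafilter of Theorem \ref{box} has a natural weakening that makes sense at small cardinals.

\begin{question}
Is it consistent, relative to less than a Woodin cardinal, that $\aleph_\omega$ is a strong limit and, for some increasing sequence $\langle k_n:n<\omega\rangle$, every two-colouring of $\prod_n\aleph_{k_n}$ in $L(\wp(\aleph_\omega))$ is constant on a product of nonempty sets whose sizes converge to $\aleph_\omega$?
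\end{question}

\begin{thebibliography}{99}

\bibitem{BW} J.~Bagaria and W.~H.~Woodin, \emph{$\boldsymbol\Delta^1_n$ sets of reals}, J. Symbolic Logic \textbf{62} (1997).

\bibitem{Ben} T.~Benhamou, \emph{Prikry forcing and tree Prikry forcing of various filters}, Arch. Math. Logic \textbf{58} (2019).

\bibitem{BGNU} O.~Ben-Neria, M.~Gitik, I.~Neeman and S.~Unger, \emph{On the powersets of singular cardinals in HOD}, Proc. Amer. Math. Soc. \textbf{148} (2020).

\bibitem{Dim} V.~Dimonte, \emph{I0 and rank-into-rank axioms}, arXiv:1707.02613.

\bibitem{DIL} V.~Dimonte, M.~Iannella and P.~L\"ucke, \emph{Descriptive properties of I2-embeddings}, arXiv:2311.00376.

\bibitem{DM} V.~Dimonte and L.~Motto Ros, \emph{Generalized descriptive set theory at singular cardinals of countable cofinality}, arXiv:2511.16188.

\bibitem{DPT} V.~Dimonte, A.~Poveda and S.~Thei, \emph{The Baire and perfect set properties at singulars cardinals}, arXiv:2408.05973.

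\bibitem{Git} M.~Gitik, \emph{Blowing up the power of a singular cardinal}, Ann. Pure Appl. Logic \textbf{80} (1996).

\bibitem{GM} M.~Gitik and M.~Magidor, \emph{The singular cardinal hypothesis revisited}, in: Set Theory of the Continuum, MSRI Publications 26, Springer, 1992.

\bibitem{JS} R.~Jensen and J.~Steel, \emph{$K$ without the measurable}, J. Symbolic Logic \textbf{78} (2013).

\bibitem{Mit} W.~J.~Mitchell, \emph{The sharp for the Chang model is small}, Arch. Math. Logic \textbf{56} (2017).

\bibitem{Sh} S.~Shelah, \emph{Can you take Solovay's inaccessible away?}, Israel J. Math. \textbf{48} (1984), 1--47.

\bibitem{Sol} R.~M.~Solovay, \emph{A model of set-theory in which every set of reals is Lebesgue measurable}, Ann. of Math. \textbf{92} (1970), 1--56.

\bibitem{ST} C.~Straffelini and S.~Thei, \emph{Higher Solovay models}, arXiv preprint, July 2025.

\end{thebibliography}

\end{document}
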